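\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\bzero}{\mathbf{0}}

\title{Bounded Regret and Exact Ground States for\\
Direct Quantum-Annealer Portfolio Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Selecting exactly $K$ of $N$ assets on a quantum annealer normally requires a
dense penalty. \citet{lozano2026} removed the penalty, repaired the samples
greedily, and observed few chain breaks and small regret against a greedy
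reference for $N\le49$. We show that the regret of that pipeline can grow
linearly in $K$ even with a perfect sampler, and we give two replacements
with guarantees at every size. The first keeps the same couplers and
embedding, bisects on a uniform field, and splices two samples. For betting
slates and factor-model equities, its additive regret against the true
optimum is bounded independently of $N$ and $K$, up to the sampler's own
error. The second adds a binary counter whose high digits are reinforced.
For every covariance matrix, its ground states have no broken chains, hold
exactly $K$ assets, and have zero regret. On betting slates and dense
equities it costs only a constant factor more than the objective alone, both
in qubits and in coupling range. The counter is optimal up to constants: on
Pegasus or Zephyr, enforcing the constraint at energy scale $\alpha$ for all
objectives with normalized Lagrangian gap at most $\kappa$ takes
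$\Theta(N(1+\alpha^2\kappa))$ qubits. The results are theoretical. We report
no hardware runs and make no claim of a quantum speedup.
\end{abstract}

\section{Introduction}\label{sec:intro}

Mean--variance selection \citep{markowitz1952} of exactly $K$ out of $N$
assets is a standard test problem for quantum annealers. To obtain a
quadratic unconstrained binary optimization (QUBO) problem, one usually adds
the penalty $A(\bone^\top\bx-K)^2$, which couples every pair of assets.
\citet{lozano2026} measured chain-break fractions of 71--92\% for this
encoding on D-Wave hardware. Sampling the objective alone and restoring the
cardinality with a greedy projector brought them down to at most 0.04\%, with
regret at most 0.03\% against a greedy reference. That result covers
particular equity and betting instances with $N\le49$. It gives no bound on
the distance to the true optimum, and the problem sent to the annealer does
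not depend on $K$.

One way to bring $K$ back without new couplers is a uniform linear field,
that is, a Lagrange multiplier
\citep{venturelli2019,ohzeki2020,mirkarimi2024}. We call this a \emph{tilt}.
It fails when no field value selects cardinality $K$. \citet{kuzel2026}
characterize this case and bound the squared penalty needed to repair it,
but any such penalty makes the interaction graph complete again.

Another way is a sparse encoding of the constraint. \citet{vyskocil2019}
assemble one from unit-cell gadgets. \citet{lucas2019} uses binary adders and
tree layouts on lattices. \citet{suda2026} use switch networks with
$O(N\log N)$ logical couplings, and \citet{lee2026} project penalties onto the
native couplers, without a feasibility guarantee. Sparsity alone does not
settle the cost. If one cheap local fault can hide a large violation, the
objective must be scaled down to keep the ground state feasible, and
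rescaling shrinks the energy differences between feasible solutions
\citep{yang2026}. \citet{kuzel2026} point out that \citet{vyskocil2019} leave
open how the objective and the constraint should share the hardware's
coefficient range.

We show that one quantity, the Lagrangian duality gap, governs both
approaches. We prove four statements. First, the objective-only pipeline has
worst-case regret at least linear in $K$, for betting and for equities
(Proposition~\ref{prop:greedy}). Second, tilting and splicing reduces this to
a bound independent of $N$ and $K$ on the same embedding
(Theorem~\ref{thm:splice}). Third, a tilt combined with a \emph{graded
counter} gives exact ground states at constant-factor overhead in both cases
(Theorem~\ref{thm:exact} and Corollary~\ref{cor:blocks}). Fourth, the
counter attains the optimal trade-off between qubits and energy scale
(Theorem~\ref{thm:optimal}), which answers the range-sharing question up to
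constants. Table~\ref{tab:compare} compares the pipelines.

\begin{table}[ht]
\centering\small
\caption{Physical qubits, and regret when the sampler returns ground states.
Here $K\le N/2$. The regret in the first row is from
Proposition~\ref{prop:greedy}, and the $\Omega(NK)$ bound is from
Corollary~\ref{cor:network}. For equities, the fourth row assumes a factor
model of fixed rank.}
\label{tab:compare}
\begin{tabular}{llll}
\toprule
Pipeline & Betting & Dense equities & Regret\\
\midrule
Objective only, greedy repair \citep{lozano2026}
 & $\Theta(N)$ & $\Theta(N^2)$ & can be $\Omega(K)$\\
Tilt and squared penalty \citep{kuzel2026}
 & $\Theta(N^2)$ & $\Theta(N^2)$ & $0$\\
Switch network \citep{suda2026}
 & $\Omega(NK)$ & $\Omega(N^2)$ & $0$\\
Tilt and splice (Theorem~\ref{thm:splice})
 & $\Theta(N)$ & $\Theta(N^2)$ & $O(1)$\\
Tilt and graded counter (Theorem~\ref{thm:exact})
 & $\Theta(N)$ & $\Theta(N^2)$ & $0$\\
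\bottomrule
\end{tabular}
\end{table}

Several tools are borrowed. Patching two Lagrangian optima appears in work on
budgeted matching \citep{berger2011}, and \citet{grandoni2014} merge matchings
using the theorem of \citet{stromquist1985}. Those objectives are linear.
Dimension-free duality gaps are classical for separable problems
\citep{aubin1976}, and \citet{askari2021} give rank-dependent gaps for sparse
continuous programs. Replicating spins to raise an energy scale is used by
\citet{young2013}. Our layout and our lower bound follow the VLSI methods of
\citet{leiserson1980} and \citet{thompson1979}. To our knowledge, the splice
bounds for quadratic objectives, the graded counter, and the tight trade-off
are new.

Section~\ref{sec:formulation} sets up the problem, Section~\ref{sec:methods}
defines the two pipelines, and Section~\ref{sec:results} proves the results.
Sections~\ref{sec:discussion} and~\ref{sec:conclusion} discuss their scope and
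conclude.

\section{Problem formulation and the Lagrangian gap}\label{sec:formulation}

\subsection{Cardinality-constrained portfolio selection}

Fix $1\le K\le N-1$ and $\lambda>0$. For $\bx\in\{0,1\}^N$ let
\begin{equation}\label{eq:f}
f(\bx)=-\bmu^\top\bx+\lambda\,\bx^\top\Sigma\,\bx
      =\sum_i h_ix_i+\sum_{i<j}J_{ij}x_ix_j ,
\end{equation}
where $h_i=-\mu_i+\lambda\Sigma_{ii}$ and $J_{ij}=2\lambda\Sigma_{ij}$. Up to
an additive constant, every quadratic function on $\{0,1\}^N$ has this form
with $\Sigma\succeq0$, because a diagonal shift of $\Sigma$ can be absorbed in
$\bmu$.

Write $|\bx|=\sum_ix_i$ and $d(\bx)=|\bx|-K$. A vector is \emph{feasible} if
$d(\bx)=0$. Let $f^*$ be the least feasible value. The \emph{regret} of a
feasible $\bz$ is $f(\bz)-f^*$. We fix a positive scale $L$ and define the
\emph{cutwidth} $W$ for the given order of the assets:
\[
L\ \ge\ \max_i\Big(|h_i|+\sum_{j\ne i}|J_{ij}|\Big),
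\qquad
W=\max_k\sum_{i\le k<j}|J_{ij}| .
\]
One bit flip changes $f$ by at most $L$. We say that $\Sigma$ has
\emph{bandwidth} $w$ if $\Sigma_{ij}=0$ whenever $|i-j|>w$. In that case
$W\le wL$.

\paragraph{Case studies.}
We keep the two cases of \citet{lozano2026}. A \emph{betting slate} consists
of independent matches with three exclusive outcomes each. An outcome with
probability $p_i$ and decimal odds $o_i$ has $\mu_i=o_ip_i-1$ and
$\Sigma_{ii}=o_i^2p_i(1-p_i)$. Two outcomes of one match have
$\Sigma_{ij}=-o_ip_io_jp_j$. Listing the outcomes match by match gives $w=2$
and $W\le4\lambda\max_i(o_ip_i)^2$, whatever the size of the slate.

For \emph{equities}, $\Sigma$ is dense. We may write
\begin{equation}\label{eq:factor}
\Sigma=B^\top B+\Sigma_0,\qquad B\in\mathbb R^{r\times N},
\end{equation}
where the columns of $B$ satisfy $\|\bb_i\|\le\sigma$. Let $W_0$ be the
cutwidth of the residual couplings $2\lambda(\Sigma_0)_{ij}$. In an
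\emph{$r$-factor model} $\Sigma_0$ is diagonal, so $W_0=0$.

\subsection{Tilts and the exchange inequality}

For real $\nu$ define
\[
f_\nu(\bx)=f(\bx)+\nu\,d(\bx),\qquad
\gamma_\nu=f^*-\min_{\bx}f_\nu(\bx),\qquad
\gamma=\min_\nu\gamma_\nu .
\]
The tilt changes only the QUBO diagonal, and $f_\nu=f$ on feasible vectors.
Hence $\gamma_\nu\ge0$, and $\gamma$ is the Lagrangian gap. The vector $\bzero$
minimizes $f_\nu$ for $\nu\ge L$, and $\bone$ minimizes it for $\nu\le-L$. It
follows that $\gamma$ is attained in $[-L,L]$ and that
\begin{equation}\label{eq:trivial}
\gamma_{L}\le2LK,\qquad \gamma_{-L}\le2L(N-K).
\end{equation}

The next inequality underlies both the regret bound and the qubit lower
bound.

\begin{lemma}[Exchange]\label{lem:exchange}
Let $g$ be a QUBO with couplings $C_{pq}$, and let $R$ be a set of its
variables. Given binary vectors $\by,\by'$, form $\bz,\bz'$ by exchanging
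their entries outside $R$. Then
\[
g(\bz)+g(\bz')\le g(\by)+g(\by')+\sum_{p\in R,\ q\notin R}|C_{pq}| .
\]
\end{lemma}

\begin{proof}
In $g(\bz)+g(\bz')-g(\by)-g(\by')$, every term lying on one side of $R$
cancels. A crossing pair contributes
$-C_{pq}(y_p-y'_p)(y_q-y'_q)\le|C_{pq}|$.
\end{proof}

\subsection{Hardware model}

A \emph{lattice of density $\chi$} has at most $\chi$ qubits at each point of
$\mathbb Z^2$, and its couplers join qubits at $\ell_\infty$-distance at most
one. Its degree is at most $9\chi$. The Pegasus and Zephyr graphs
\citep{boothby2020,boothby2021} are periodic with finite-range couplers, so
they are lattices of constant density. The lower bound uses only this
property.

The construction uses only the \emph{crossbar}. Each cell of a square array
holds one horizontal and one vertical qubit, which are coupled. Horizontal
qubits are coupled along rows and vertical qubits along columns. The crossbar
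is a subgraph of Chimera, and ideal Pegasus and Zephyr graphs contain Chimera
on a constant fraction of their qubits.

\paragraph{Coefficient convention.}
All energies use $0/1$ variables. A chain is a tree of qubits, and chain
strength $\Gamma$ adds $\Gamma(y_p-y_q)^2$ on each of its edges. Passing to
Ising variables changes coefficient bounds by constant factors.

\section{Methods}\label{sec:methods}

\subsection{Tilt and splice}\label{sec:methods-splice}

\paragraph{Sampling.}
Call a sampler \emph{$\varepsilon$-accurate} if, on each submitted $f_\nu$,
its best decoded read is within $\varepsilon$ of $\min f_\nu$. Start with the
interval $[-L,L]$. Attach $\bx^+=\bone$ to its left end and $\bx^-=\bzero$ to
its right end. Sample $f_\nu$ at the midpoint. If the result has at least $K$
assets, it replaces $\bx^+$ and the midpoint becomes the left end. Otherwise
it replaces $\bx^-$ and the midpoint becomes the right end.

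After $T$ submissions, let $\nu$ be the midpoint of the remaining interval.
It is within $L2^{-T}$ of both ends. Moving the tilt by $\delta$ changes the
difference between two values of $f_\nu$ by at most $|\delta|N$. Therefore
\begin{equation}\label{eq:bracket}
|\bx^-|<K\le|\bx^+|,\qquad
f_\nu(\bx^\pm)\le\min f_\nu+\eta,\qquad
\eta=\varepsilon+LN2^{-T}.
\end{equation}
Every submission uses the couplers and embedding of the objective-only QUBO.

\paragraph{Post-processing.}
Put $\Delta=\bx^+-\bx^-$ and $z_i(\bu)=x_i^-+u_i\Delta_i$. For binary $\bu$,
call $\bz(\bu)$ a \emph{splice}, and call an index $k$ with $u_k\ne u_{k+1}$
a \emph{switch}. The \emph{order-$s$ projector} returns the best feasible
splice with at most $s$ switches. It examines $O(N^s)$ candidates.

\subsection{The graded counter}\label{sec:methods-counter}

The counter depends only on $N$, $K$ and two parameters $\kappa\ge1$ and
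$0<\beta\le1$.

\paragraph{Adder tree.}
Pad $\bx$ with constant zeros to a length $2^{\bar t}<4N$ with $\bar t$ even,
and place the entries in order at the leaves of a complete binary tree. A
node of height $t$ holds binary digits $v_0,\dots,v_t$. At a leaf, $v_0$ is
the entry of $\bx$. At the root, the digits are constants, equal to the digits
of $K$. A node of height $t\ge1$ whose children hold digits $a_j$ and $a'_j$
has carries $c_0,\dots,c_t$, with $c_0=0$ and $c_t$ identified with $v_t$. It
has $t$ adders, with residuals
\[
\rho=a_j+a'_j+c_j-v_j-2c_{j+1},\qquad j=0,\dots,t-1 .
\]
The index $j$ is the \emph{place} $j(\rho)$ of the adder, and the subscript
of a variable is its place. At each node, $\sum 2^{j(\rho)}\rho$ is the sum of
the children's values minus the node's value. Summing over the tree gives
\begin{equation}\label{eq:telescope}
\sum_\rho2^{j(\rho)}\rho=d(\bx)
\end{equation}
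for every assignment. Each variable occurs at most once as an input, with
coefficient $1$, and at most once as an output, with coefficient $-1$ or $-2$.

\paragraph{Grading.}
A fault at place $j$ can hide a miscount of order $2^j$, so we make such
faults more expensive, up to a cap. Set
\[
\theta_j=\big\lceil\beta\min(2^j,\kappa)\big\rceil .
\]
Replace each non-constant variable of place $j$ by a $\theta_j\times\theta_j$
square grid of binary \emph{sites}, called its \emph{patch}. Since
$\theta_0=1$, each asset remains one site. Replace each adder $\rho$ of place
$j$ by copies $\rho^{(1)},\dots,\rho^{(\theta_j)}$, where copy $k$ reads the
$k$th site in the bottom row of each patch involved. These sites exist
because $\theta_{j+1}\ge\theta_j$. The counter energy is
\begin{equation}\label{eq:E}
E=\sum_\rho\sum_{k=1}^{\theta_{j(\rho)}}\big(\rho^{(k)}\big)^2
  +3\sum_{\text{patch edges }pq}(y_p-y_q)^2 .
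\end{equation}
For $\beta=1/\kappa$ this is the plain adder tree. The second pipeline
submits
\begin{equation}\label{eq:F}
F=\frac{\beta}{4L}\,f_\nu+E .
\end{equation}

\section{Results}\label{sec:results}

We first show where the objective-only pipeline fails
(Section~\ref{sec:res-greedy}). We then bound the regret without extra
hardware (Section~\ref{sec:res-splice}), remove it with the counter
(Section~\ref{sec:res-exact}), and show that the counter's cost is optimal
(Section~\ref{sec:res-lower}).

\subsection{Objective-only sampling can have linear regret}
\label{sec:res-greedy}

When a sample has too few assets, the greedy projector of \citet{lozano2026}
repeatedly adds the asset with the best marginal value.

\begin{proposition}\label{prop:greedy}
Suppose the objective-only QUBO is minimized exactly and the minimizer is
projected greedily.
\begin{enumerate}
\item[(a)] For $K$ divisible by $3$ and $2/3<\omega<1$, there is a betting
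slate with $W=4\lambda\omega^2$ on which the regret is $\lambda\omega^2K/2$.
\item[(b)] For even $K$, there is a one-factor model with $\lambda=\sigma=1$
on which the regret is $K/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take $K$ matches with probabilities $(\frac23,\frac16,\frac16)$ and $K/3$
balanced matches with probabilities $(\frac13,\frac13,\frac13)$. Let
$o_i=\omega/p_i$. A set $S$ of outcomes of one match contributes
\[
(1-\omega)|S|+\lambda\omega^2\Big(\sum_{i\in S}\frac1{p_i}-|S|^2\Big)
\]
to $f$. The second term is $\lambda$ times a variance, so $\bzero$ is the
unique minimizer. The bracket increases by $\frac12$ for the favorite of an
untouched match, by $2$ for a first outcome of a balanced match, by $3$ for an
outsider next to a held favorite, and by $5$ for a lone outsider. The
projector therefore takes the $K$ favorites, for a total of $K/2$. Taking all
outcomes of the balanced matches is feasible and gives $0$.

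(b) Take $K$ riskless assets with $\mu_i=-1$. Add $K$ assets with
$\mu_i=-\frac12$, half with loading $+1$ and half with loading $-1$, and let
$\Sigma_0=0$. Again $\bzero$ is the unique minimizer. A riskless asset costs
$1$ and a first risky asset costs $\frac32$, so the projector reaches the
value $K$. The $K$ risky assets together have the optimal value $K/2$.
\end{proof}

\subsection{Tilt and splice: bounded regret on the same embedding}
\label{sec:res-splice}

\begin{theorem}\label{thm:splice}
Let $\nu$ and $\bx^\pm$ satisfy \eqref{eq:bracket}.
\begin{enumerate}
\item[(a)] The order-$1$ projector returns a feasible $\bz$ with
\[
f(\bz)-\min f_\nu\le W+2\eta .
\]
\item[(b)] For any decomposition \eqref{eq:factor}, the order-$(2r+4)$
projector returns a feasible $\bz$ with
\[
f(\bz)-\min f_\nu\le(r+2)(\lambda\sigma^2+W_0)+\eta .
\]
\item[(c)] $\gamma_\nu\le\gamma+\eta$.
\end{enumerate}
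The left side in (a) and (b) equals the regret of $\bz$ plus $\gamma_\nu$, so
each bound applies to both quantities.
\end{theorem}

Part (b) uses the following theorem of \citet{stromquist1985}. Given $n\ge2$
non-atomic probability measures on a circle and $\tau\in[0,1]$, some union of
at most $n-1$ arcs has measure $\tau$ under every one of them.

\begin{proof}
(a) Let $\bz^k$ agree with $\bx^+$ on the first $k$ assets and with $\bx^-$
on the rest. Its cardinality moves from $|\bx^-|$ to $|\bx^+|$ in steps of at
most one, so some $\bz^k$ is feasible. Let $\bz'$ be the complementary splice.
Lemma~\ref{lem:exchange} gives
$f_\nu(\bz^k)+f_\nu(\bz')\le2\min f_\nu+2\eta+W$. Now use
$f_\nu(\bz')\ge\min f_\nu$.

(c) Choose $\tau\in[0,1]$ with $(1-\tau)d(\bx^-)+\tau d(\bx^+)=0$. For every
$\nu'$,
\begin{equation}\label{eq:mix}
\min f_{\nu'}\le(1-\tau)f_{\nu'}(\bx^-)+\tau f_{\nu'}(\bx^+)
=(1-\tau)f_{\nu}(\bx^-)+\tau f_{\nu}(\bx^+)\le\min f_\nu+\eta .
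\end{equation}

(b) \emph{Step 1: a convex surrogate.}
Let $g(\bx)=f_\nu(\bx)-\lambda\|B\bx\|^2$. On binary $\bu$, the function
$g(\bz(\bu))$ is a multilinear quadratic with couplings
$2\lambda(\Sigma_0)_{ij}\Delta_i\Delta_j$. Replace each product $u_iu_j$ by
$(u_i+u_j)/2$ to obtain an affine function $\psi(\bu)$. On binary inputs the
replacement is exact when $u_i=u_j$ and is off by $\frac12$ otherwise. Every
pair with $u_i\ne u_j$ straddles a switch. Put
$\Phi(\bu)=\psi(\bu)+\lambda\|B\bz(\bu)\|^2$. Then a binary $\bu$ with at most
$s$ switches satisfies
\begin{equation}\label{eq:surrogate}
f_\nu(\bz(\bu))\le\Phi(\bu)+sW_0/2 .
\end{equation}
The function $\Phi$ is convex on $[0,1]^N$, with $\Phi(\bzero)=f_\nu(\bx^-)$
and $\Phi(\bone)=f_\nu(\bx^+)$. With $\tau$ as in (c), we have
$|\bz(\tau\bone)|=K$, and \eqref{eq:mix} gives
$\Phi(\tau\bone)\le\min f_\nu+\eta$.

\emph{Step 2: few fractional entries.}
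Divide a circle into unit cells $I_1,\dots,I_N$, in order. Consider the $r+2$
affine functions $\psi(\bu)$, $|\bz(\bu)|$ and the entries of $B\bz(\bu)$. For
each, define a step function whose value on $I_i$ is the coefficient of
$u_i$. Add a constant to make it positive, and normalize it to a probability
density. Apply the Stromquist--Woodall theorem to these measures together
with the uniform measure. We obtain a union $U$ of at most $r+2$ arcs.

Let $u_i$ be the length of $U\cap I_i$. Because $U$ also has uniform measure
$\tau$, the added constants cancel, and each of the $r+2$ functions has the
same value at $\bu$ as at $\tau\bone$. Thus $|\bz(\bu)|=K$ and
$\Phi(\bu)=\Phi(\tau\bone)$. The set $U$ has at most $s=2r+4$ endpoints, so at
most $s$ entries of $\bu$ are fractional.

Any rounding $\hat\bu$ of the fractional entries has at most $s$ switches. To
see this, pick in each cell a point that is not an endpoint of $U$, inside $U$
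if $\hat u_i=1$ and outside $U$ otherwise. Each switch then forces an endpoint
between two consecutive chosen points.

\emph{Step 3: rounding.}
Entries with $\Delta_i=0$ affect neither $\bz$ nor $\psi$, so round them
arbitrarily. For the others, $z_i$ equals $u_i$ or $1-u_i$. We round
$\bz=\bz(\bu)$ in pairs, as in \citet{srinivasan2001}. Since $|\bz|$ is an
integer, a fractional entry $z_i$ always has a fractional partner $z_j$. Move
them by $(\delta,-\delta)$, where $\delta$ is one of the two extreme values
that keep both in $[0,1]$, chosen at random with mean zero. At least one of
them becomes integral. Repeating yields a feasible binary
$\hat\bz=\bz(\hat\bu)$ with mean $\bz$. The steps are martingale increments,
so
\[
\mathbb E\|B(\hat\bz-\bz)\|^2
=\mathbb E\sum_{\text{steps}}\delta^2\|\bb_i-\bb_j\|^2
\le2\sigma^2\,\mathbb E\sum_{\text{steps}}2\delta^2
=2\sigma^2\,\mathbb E\|\hat\bz-\bz\|^2\le\frac{\sigma^2s}{2}.
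\]
The last step holds because at most $s$ entries are random, each with variance
at most $\frac14$. Since $\psi$ is affine, some outcome has
$\Phi(\hat\bu)\le\Phi(\bu)+\lambda\sigma^2s/2$. Together with
\eqref{eq:surrogate} and $s/2=r+2$, this proves (b).
\end{proof}

On the two families of Proposition~\ref{prop:greedy}, the regret falls from
$\lambda\omega^2K/2$ to at most $4\lambda\omega^2+2\eta$, and from $K/2$ to at
most $3+\eta$.

For dense equities, a squared penalty needs no new couplers, and only its
size matters. Theorem~\ref{thm:splice} shows that it can be small.

\begin{corollary}\label{cor:smallA}
In an $r$-factor model, let $\nu$ satisfy \eqref{eq:bracket} and let
$A>(r+2)\lambda\sigma^2+\eta$. Then the minimizers of $f_\nu+A\,d^2$ are
exactly the optimal portfolios.
\end{corollary}

\begin{proof}
We have $A>\gamma_\nu$, so every infeasible vector has value at least
$\min f_\nu+A>f^*$.
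\end{proof}

This augmented form is the one studied by \citet{kuzel2026}. Their general
threshold involves the optimal values at other cardinalities and is NP-hard
to compute. For factor models, the weight above is explicit and does not grow
with $N$ or $K$.

Exactness in general does require changing the couplers. If $\bmu=\bzero$,
$K=N/2$ and $\Sigma$ is a graph Laplacian, the problem is minimum bisection,
which is NP-hard \citep{garey1976}. All couplings are then nonpositive, so for
any choice of fields the QUBO is solved by a minimum cut \citep{picard1975}.
Unless $\mathrm P=\mathrm{NP}$, no polynomial-time pipeline that changes only
fields is exact on all instances, even if it is handed a ground state of each
submission.

\subsection{Tilt and count: exact ground states}\label{sec:res-exact}

\begin{lemma}[Strength]\label{lem:strength}
Every assignment of the sites satisfies $E\ge\beta\min(|d(\bx)|,\kappa)$.
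Every feasible $\bx$ extends to an assignment with $E=0$.
\end{lemma}

\begin{proof}
For the second claim, fill each patch with the true digit or carry.

For the first, let $D_v$ be the number of edges with unequal ends in the patch
of a variable $v$. If the patch has a constant row, let $\bar v$ be the value
of one such row. Otherwise let $\bar v=0$. At most $D_v$ bottom-row sites
differ from $\bar v$. In the first case, the column of each such site contains
an unequal edge. In the second, every row contains one, so $D_v$ is at least
the side of the patch. For assets, $\bar x_i=x_i$.

Let $\bar\rho$ be the residual evaluated at the values $\bar v$. Then
$|\bar\rho|$ is at most $|\rho^{(k)}|$ plus the absolute coefficients of those
variables $v$ whose $k$th bottom site differs from $\bar v$. Sum over all
copies of all adders. Residuals are integers, and the absolute coefficients of
each variable total at most $3$. Hence
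\[
\sum_\rho\theta_{j(\rho)}|\bar\rho|
\le\sum_{\rho,k}\big(\rho^{(k)}\big)^2+3\sum_vD_v=E .
\]
For an integer $\bar\rho$ we have
$\theta_j|\bar\rho|\ge\beta\min(2^j|\bar\rho|,\kappa)$. The function
$\min(\cdot,\kappa)$ is nondecreasing and subadditive on $[0,\infty)$, so
\eqref{eq:telescope} finishes the proof.
\end{proof}

\begin{lemma}[Layout]\label{lem:layout}
If $\Sigma$ has bandwidth $w\ge0$, the interaction graph of $F$ has an
explicit minor embedding in a square crossbar with
$O(N(1+w+\beta^2\kappa))$ qubits.
\end{lemma}

\begin{proof}
For each node of even height $t$, we embed its subtree in a square box of
side $\Lambda_t$. The \emph{ports} of the subtree are the bottom-row sites of
its top node's digit patches, and those of its assets that are coupled to
assets outside it. There are at most $\min(2^t,2w)$ such assets. We maintain
that the chains of the ports reach the bottom of the box on vertical qubits in
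distinct columns.

A leaf takes one cell, so $\Lambda_0=1$. A $\theta\times\theta$ patch takes
$\theta\times\theta$ cells, with the two qubits of each cell joined into a
chain.

For $t\ge2$ we combine the boxes of the four grandchildren with the new
patches, namely those of the node and its two children. Call a site
\emph{active} if it is a port of one of the four boxes or lies in the bottom
row of a new patch. Every coupling still to be realized in this subtree joins
two active sites, and every new port is active. The number of active sites is
at most
\[
q_t=O\Big(\sum_{j\le t}\theta_j+\min(2^t,w)\Big).
\]

Arrange the boxes on two shelves, two per shelf, and put the new patches side
by side on the upper shelf, with bottom edges aligned. Leave $q_t$ free rows
under each shelf and $q_t$ free columns on the right. Give each active site
its own full-width row of horizontal qubits under its shelf, and its own
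full-height column of vertical qubits on the right. Extend its chain straight
down to its row, and join its row to its column where they cross.

The chains remain disjoint trees. The row of each active site crosses the
column of every other, which supplies all missing couplers. The columns carry
the new ports to the bottom. Thus $\Lambda_t\le2\Lambda_{t-2}+3q_t$, and
\[
\Lambda_{\bar t}\le2^{\bar t/2}\Big(1+3\sum_t2^{-t/2}q_t\Big).
\]
For $y\ge0$, splitting the sum at $2^j=y$ gives
$\sum_{j\ge0}2^{-j/2}\min(2^j,y)=O(\sqrt y)$. Since
$\theta_j\le1+\beta\min(2^j,\kappa)$,
\[
\sum_t2^{-t/2}\sum_{j\le t}\theta_j
=O\Big(\sum_j2^{-j/2}\theta_j\Big)=O(1+\beta\sqrt\kappa).
\]
Therefore $\Lambda_{\bar t}=O\big(\sqrt N\,(1+\sqrt w+\beta\sqrt\kappa)\big)$.
\end{proof}

Let $H$ be the physical QUBO obtained from this embedding of $F$ with chain
strength $69$. Decode a physical state by giving each site the value of some
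qubit in its chain, for example by majority vote.

\begin{theorem}\label{thm:exact}
Let $\Sigma$ have bandwidth $w$. Let $0<\beta\le1$, $\kappa\ge1$ and
$|\nu|\le L$, and suppose $\gamma_\nu\le2\kappa L$. Then $H$ uses
$O(N(1+w+\beta^2\kappa))$ qubits, and its coefficients are at most $300$ in
absolute value. Suppose a physical state has energy $e$ above the minimum of
$H$, has $b$ broken chains, and decodes to the asset vector $\bx$.
\begin{enumerate}
\item[(a)] We have $b+\frac\beta2\min(|d(\bx)|,\kappa)\le e$.
\item[(b)] If $e<\beta\kappa/2$, every feasible vector obtained from $\bx$ by
$|d(\bx)|$ flips, including the greedy projection, has regret at most
$4Le/\beta$.
\end{enumerate}
In particular, ground states have no broken chains, and their asset vectors
are exactly the optimal portfolios.
\end{theorem}

\begin{proof}
We first bound the total absolute coefficient of the terms of $F$ that contain
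a given site. The absolute coefficients of an adder total $6$. A site with
coefficient $a$ therefore receives at most $a^2+2|a|(6-|a|)$ from the squared
residual, which is $11$ for $|a|=1$ and $20$ for $|a|=2$. Adders contribute at
most $31$, patch edges at most $4\cdot9=36$, and the objective at most
$\frac12$. The total is below $68$. The crossbar has degree three, so no
coefficient of $H$ exceeds $3\cdot69+68<300$.

Reset the broken chains to their decoded values, one at a time. Each reset
saves at least $69$ in chain energy and changes the other terms by less than
$68$. So the physical energy is at least $b$ plus the value of $F$ at the
decoded state.

Write $d=d(\bx)$. Some feasible vector is $|d|$ flips from $\bx$, and each
flip changes $f_\nu$ by at most $2L$. Also $f_\nu(\bx)\ge f^*-\gamma_\nu$.
Together these give $f_\nu(\bx)\ge f^*-2L\min(|d|,\kappa)$. By
Lemma~\ref{lem:strength},
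\begin{equation}\label{eq:master}
H-\frac{\beta f^*}{4L}
\ \ge\ b+\frac{\beta}{4L}\big(f_\nu(\bx)-f^*\big)+\beta\min(|d|,\kappa)
\ \ge\ b+\frac\beta2\min(|d|,\kappa).
\end{equation}
Every optimal portfolio extends to an unbroken state with $E=0$, where the
left side is zero. The left side therefore equals $e$, which proves (a).

If $e<\beta\kappa/2$, then $|d|<\kappa$ by (a). The first inequality in
\eqref{eq:master} gives $f_\nu(\bx)-f^*\le4Le/\beta-4L|d|$. The $|d|$ flips
add at most $2L|d|$, which proves (b). The last claim is the case $e=0$.
\end{proof}

The hypothesis can always be met without any preliminary sampling. By
\eqref{eq:trivial}, take $\kappa=\min(K,N-K)$ and $\nu=L$ or $\nu=-L$.
Bisection can allow a much smaller counter. If $G$ is either bound in
Theorem~\ref{thm:splice}(a,b), then $\kappa=\max(1,G/(2L))$ suffices. With this
choice, $e\ge\beta\kappa/2$ implies $G\le4Le/\beta$. So for \emph{every} sample
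of $H$, the better of its greedy projection and the splice has regret at most
$\min(G,\,4Le/\beta)$.

\begin{corollary}[Constant overhead]\label{cor:blocks}
Let $\Sigma$ be block diagonal with fully dense blocks of size $m\ge2$, and
let $\nu$ come from the bisection with $\eta\le L$. There is a physical QUBO on
$O(Nm)$ qubits, with coefficients in $[-1,1]$ and objective term
$f_\nu/(1200L)$, whose ground states are unbroken and decode exactly to the
optimal portfolios. Any embedding of the objective alone needs $\Omega(Nm)$
qubits.
\end{corollary}

\begin{proof}
Here $w=m-1$, so Theorem~\ref{thm:splice}(a) gives
$\gamma_\nu\le(m+1)L\le2mL$. Apply Theorem~\ref{thm:exact} with $\kappa=m$ and
$\beta=1$, and divide $H$ by $300$. The objective has $N(m-1)/2$ couplings,
each needs its own coupler, and the hardware degree is bounded.
\end{proof}

Betting is the case $m=3$, and dense equities are the case $m=N$. The
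objective scale $\Theta(1/L)$ is of the same order as the scale at which the
objective alone is programmed under the standard sufficient rule for chain
strength \citep{choi2008}.

\subsection{The trade-off between qubits and energy scale is tight}
\label{sec:res-lower}

A \emph{constraint module} is any QUBO on $n$ qubits of a lattice, with
couplings in $[-1,1]$ and arbitrary fields, in which $N$ \emph{terminal}
qubits carry $\bx$. Let $P(\bx)$ be its minimum energy over the other qubits.
The module is \emph{$(\alpha,\kappa)$-exact} if the following holds. For every
quadratic $f$ that admits the scale $L=1$ and has $\gamma\le\kappa$, there is a
real $\nu$ such that the minimizers of $\alpha f_\nu+P$ are exactly the optimal
portfolios. The objective acts on the terminals at no cost, so only the
constraint is charged.

\begin{theorem}\label{thm:optimal}
Let $1\le\kappa\le2\min(K,N-K)$ and $0<\alpha\le1/1200$. On ideal Pegasus or
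Zephyr graphs, the least number of qubits in an $(\alpha,\kappa)$-exact module
is
\[
\Theta\big(N(1+\alpha^2\kappa)\big).
\]
The lower bound holds for all $0<\alpha\le1$ on every lattice of constant
density.
\end{theorem}

By \eqref{eq:trivial}, the largest value of $\kappa$ in this range already
covers all objectives. The lower bound rests on showing that an exact module
has no narrow cuts. Put $k=\lfloor\min(\kappa,K,N-K)\rfloor$, so that
$\kappa/2\le k\le N/2$.

\begin{lemma}[Cuts]\label{lem:cut}
Let $1\le m\le k$ be an integer. If a set $R$ of qubits of an
$(\alpha,\kappa)$-exact module contains at least $m$ terminals and omits at
least $m$, then at least $\alpha m/3$ couplers leave $R$.
\end{lemma}

\begin{proof}
Exactness for $f=0$ shows that $P$ takes one value $P_0$ on all feasible
vectors. Identify vectors with sets of terminals. Choose $m$ terminals $S$
inside $R$ and $m$ terminals $S'$ outside, and put $D=S\cup S'$. Choose a set
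$V$ of $K-m$ terminals disjoint from $D$. This is possible because
$0\le K-m\le N-2m$. With $y=\sum_{i\in D}x_i$, define
\[
3f(\bx)=\frac{y(2m-y)}{2m}+\sum_{i\in V}(1-x_i)+\sum_{i\notin D\cup V}x_i .
\]
In $3f$, a variable of $D$ has field $1-\frac1{2m}$ and $2m-1$ couplings
equal to $-\frac1m$. Every other variable has field $\pm1$ and no couplings.
So $f$ admits $L=1$.

We have $f\ge0$, with equality at $V$ and at $V\cup D$. A feasible vector
differs from $V$ in at least $|y-m|$ positions outside $D$. Since
$|y-m|\le m$, it satisfies
\[
3f(\bx)\ge\frac m2-\frac{(y-m)^2}{2m}+|y-m|\ge\frac m2 ,
\]
with equality at $V\cup S$. Thus $f^*=m/6$ and
$\gamma\le\gamma_0=m/6\le\kappa$. By exactness, some $\nu$ satisfies
\[
P(V\cup D)+\alpha\nu m\ge P_0+\frac{\alpha m}6,\qquad
P(V)-\alpha\nu m\ge P_0+\frac{\alpha m}6 .
\]
Adding these removes the tilt: $P(V\cup D)+P(V)\ge2P_0+\alpha m/3$.

Now take module states of energy $P_0$ with terminal sets $V\cup S$ and
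$V\cup S'$. Exchanging them outside $R$ gives states with terminal sets
$V\cup D$ and $V$. By Lemma~\ref{lem:exchange}, $P(V\cup D)+P(V)$ is at most
$2P_0$ plus the number of couplers leaving $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
\emph{Upper bound.}
Take $\beta=1200\alpha$. Embed $E$ alone by Lemma~\ref{lem:layout} with $w=0$
and chain strength $69$, and divide by $300$. Let one qubit of each asset chain
be its terminal, and decode that chain by the terminal's value. The chain-reset
argument and Lemma~\ref{lem:strength} give
$P\ge4\alpha\min(|d|,\kappa)$, with $P=0$ on feasible vectors. For a tilt
$\nu\in[-1,1]$ that attains $\gamma$, we have
$f_\nu\ge f^*-2\min(|d|,\kappa)$, as in the proof of Theorem~\ref{thm:exact}.
So $\alpha f_\nu+P$ exceeds $\alpha f^*$ on infeasible vectors and equals
$\alpha f$ on feasible ones.

\emph{Lower bound.}
Put $a=\alpha/3$ and $\ell=\lfloor ak/(55\chi^2)\rfloor$. Since $n\ge N$ and
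$k\ge\kappa/2$, it suffices to prove
\begin{equation}\label{eq:lower}
n\ge\frac{a^2kN}{1980\,\chi^3}.
\end{equation}
If $\ell=0$, the right side is below $N$. So assume $\ell\ge1$, and tile
$\mathbb Z^2$ by $\ell\times\ell$ squares.

Every square holds fewer than $k$ terminals. Otherwise, list its qubits row by
row, and let $R$ be the initial segment that ends at the $k$th terminal. A
qubit of $R$ with a neighbor outside $R$ lies on the border of the square or in
one of the last two rows that $R$ meets. These account for at most $6\ell$
points. So at most $6\ell\cdot\chi\cdot9\chi<ak$ couplers leave $R$, which
contradicts Lemma~\ref{lem:cut}.

Lemma~\ref{lem:cut} now applies to each square that holds a terminal, with $m$
equal to its number of terminals. Summing over squares, at least $aN/2$
couplers join different squares. This holds for each of the $\ell^2$ translates
of the tiling. The module has at most $9\chi n/2$ couplers, and a uniformly
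random translate separates the ends of a given coupler with probability at
most $2/\ell$. Hence $aN/2\le9\chi n/\ell$. Finally,
$\ell\ge ak/(110\chi^2)$ gives \eqref{eq:lower}.
\end{proof}

With $O(N)$ qubits, the best possible energy scale is therefore
$\Theta(\kappa^{-1/2})$. A constant energy scale costs $\Theta(N\kappa)$
qubits. The theorem also limits existing sparse encodings.

\begin{corollary}\label{cor:network}
Every minor embedding of the fully divided switch network of \citet{suda2026}
for $|\bx|=K$ into Pegasus or Zephyr uses $\Omega(N\min(K,N-K))$ qubits.
\end{corollary}

\begin{proof}
The network energy is a sum of terms $(y_1+y_2-y_3-y_4)^2$, one per switch,
and each variable lies in at most two switches. The residuals sum to $d(\bx)$,
and they can all be made zero when $\bx$ is feasible. Given any embedding,
place a sufficiently large constant chain strength on a spanning tree of each
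chain, and rescale by a constant. The chain-reset argument gives a module with
$P=0$ on feasible vectors and $P\ge c|d|$, for an absolute constant
$0<c\le1$. Taking $\nu=0$ shows that it is $(c/2,\kappa)$-exact for every
$\kappa$. Apply the lower bound with $\kappa=\min(K,N-K)$.
\end{proof}

At $K=N/2$ this network needs $\Omega(N^2)$ physical qubits, although it has
only $O(N\log N)$ logical couplings. It can save at most a constant factor in
qubits over the squared penalty.

\section{Discussion}\label{sec:discussion}

\citet{lozano2026} concluded that the penalty, and not the topology, limits
direct annealing at the sizes tested. Theorem~\ref{thm:optimal} describes what
happens as the size grows. A module that serves all objectives at constant
energy scale needs $\Omega(N\min(K,N-K))$ qubits, however it encodes the
constraint. That cost comes from the two-dimensional geometry. Once the
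objective is tilted, the module has to overcome only the Lagrangian gap.
Theorem~\ref{thm:splice} shows that this gap stays bounded for betting slates
and factor models.

The guarantees concern energies. They relate regret, feasibility and chain
breaks to the excess energy of a sample, and they do not bound the annealing
time needed to reach that energy. Reinforced digits create barriers between
feasible states, and we have not analyzed their effect on the dynamics. Betting
slates can also be solved classically by dynamic programming, so they serve
here as a test of the encoding.

The constants in the counter are large, and its layout assumes a graph
without defects. We do not expect it to be competitive at $N\le49$. At those
sizes the usable results are Theorem~\ref{thm:splice} and
Corollary~\ref{cor:smallA}, which need no new qubits. Our regret is additive
and measured against the true optimum, so it cannot be compared numerically
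with percentages measured against a greedy reference. For a raw sample
covariance, $W_0$ may be large and Theorem~\ref{thm:splice}(b) weak.
Theorem~\ref{thm:exact} does not need any factor structure.

The lower bound allows arbitrary auxiliary qubits, arbitrary fields and an
instance-dependent tilt. It does assume that one module serves the whole class
of objectives and meets each asset at one terminal. Some restriction of the
first kind is unavoidable, since an unrestricted compiler could solve the
instance and program the answer.

\section{Conclusion}\label{sec:conclusion}

We asked whether the low hardware cost of penalty-free portfolio annealing can
be kept while guaranteeing the quality of the portfolio. Objective-only
sampling with greedy repair can have regret linear in $K$. Tilting and splicing
bounds the regret independently of $N$ and $K$ for betting slates and factor
models, on the same embedding. A graded counter makes the ground states
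unbroken, feasible and optimal for every covariance matrix, and its trade-off
between qubits and energy scale is the best possible up to constants. Reducing
those constants and testing both pipelines on hardware remain open.

\begin{thebibliography}{99}\small

\bibitem[Askari et~al.(2021)]{askari2021}
Askari, A., d'Aspremont, A., El~Ghaoui, L. (2021). Approximation bounds for
sparse programs. arXiv:2102.06742.

\bibitem[Aubin and Ekeland(1976)]{aubin1976}
Aubin, J.-P., Ekeland, I. (1976). Estimates of the duality gap in nonconvex
optimization. \emph{Math. Oper. Res.} 1, 225--245.

\bibitem[Berger et~al.(2011)]{berger2011}
Berger, A., Bonifaci, V., Grandoni, F., Sch\"afer, G. (2011). Budgeted matching
and budgeted matroid intersection via the gasoline puzzle. \emph{Math.
Program.} 128, 355--372.

\bibitem[Boothby et~al.(2020)]{boothby2020}
Boothby, K., Bunyk, P., Raymond, J., Roy, A. (2020). Next-generation topology
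of D-Wave quantum processors. arXiv:2003.00133.

\bibitem[Boothby et~al.(2021)]{boothby2021}
Boothby, K., King, A.D., Raymond, J. (2021). Zephyr topology of D-Wave quantum
processors. D-Wave technical report.

\bibitem[Choi(2008)]{choi2008}
Choi, V. (2008). Minor-embedding in adiabatic quantum computation: I. The
parameter setting problem. \emph{Quantum Inf. Process.} 7, 193--209.

\bibitem[Garey et~al.(1976)]{garey1976}
Garey, M.R., Johnson, D.S., Stockmeyer, L. (1976). Some simplified NP-complete
graph problems. \emph{Theor. Comput. Sci.} 1, 237--267.

\bibitem[Grandoni et~al.(2014)]{grandoni2014}
Grandoni, F., Ravi, R., Singh, M., Zenklusen, R. (2014). New approaches to
multi-objective optimization. \emph{Math. Program.} 146, 525--554.

\bibitem[Ku\v{z}el et~al.(2026)]{kuzel2026}
Ku\v{z}el, R., Koniorczyk, M., Povh, J. (2026). Linear and quadratic penalties
for cardinality constraints in unconstrained binary optimization.
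arXiv:2611.27623.

\bibitem[Lee et~al.(2026)]{lee2026}
Lee, L.K., Nagarajan, H., Gerlach, T., M\"ucke, S., Krishnamoorthy, R.,
Piatkowski, N. (2026). Hardware-aware QUBO reformulation of constrained binary
optimization via the Walsh--Fourier transform. arXiv:2607.26349.

\bibitem[Leiserson(1980)]{leiserson1980}
Leiserson, C.E. (1980). Area-efficient graph layouts (for VLSI). \emph{Proc.
21st FOCS}, 270--281.

\bibitem[Lozano(2026)]{lozano2026}
Lozano, L. (2026). A penalty-free pipeline for direct quantum-annealer
portfolio optimization. arXiv:2605.17628.

\bibitem[Lucas(2019)]{lucas2019}
Lucas, A. (2019). Hard combinatorial problems and minor embeddings on lattice
graphs. \emph{Quantum Inf. Process.} 18, 203. arXiv:1812.01789.

\bibitem[Markowitz(1952)]{markowitz1952}
Markowitz, H. (1952). Portfolio selection. \emph{J. Finance} 7, 77--91.

\bibitem[Mirkarimi et~al.(2024)]{mirkarimi2024}
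Mirkarimi, P., Shukla, I., Hoyle, D.C., Williams, R., Chancellor, N. (2024).
Quantum optimization with linear Ising penalty functions for customer data
science. arXiv:2404.05467.

\bibitem[Ohzeki(2020)]{ohzeki2020}
Ohzeki, M. (2020). Breaking limitation of quantum annealer in solving
optimization problems under constraints. \emph{Sci. Rep.} 10, 3126.

\bibitem[Picard and Ratliff(1975)]{picard1975}
Picard, J.-C., Ratliff, H.D. (1975). Minimum cuts and related problems.
\emph{Networks} 5, 357--370.

\bibitem[Srinivasan(2001)]{srinivasan2001}
Srinivasan, A. (2001). Distributions on level-sets with applications to
approximation algorithms. \emph{Proc. 42nd FOCS}, 588--597.

\bibitem[Stromquist and Woodall(1985)]{stromquist1985}
Stromquist, W., Woodall, D.R. (1985). Sets on which several measures agree.
\emph{J. Math. Anal. Appl.} 108, 241--248.

\bibitem[Suda et~al.(2026)]{suda2026}
Suda, K., Naito, S., Hasegawa, Y. (2026). Sparse QUBO formulation for efficient
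embedding via network-based decomposition of equality and inequality
constraints. arXiv:2601.18108.

\bibitem[Thompson(1979)]{thompson1979}
Thompson, C.D. (1979). Area-time complexity for VLSI. \emph{Proc. 11th STOC},
81--88.

\bibitem[Venturelli and Kondratyev(2019)]{venturelli2019}
Venturelli, D., Kondratyev, A. (2019). Reverse quantum annealing approach to
portfolio optimization problems. \emph{Quantum Mach. Intell.} 1, 17--30.

\bibitem[Vysko\v{c}il and Djidjev(2019)]{vyskocil2019}
Vysko\v{c}il, T., Djidjev, H. (2019). Embedding equality constraints of
optimization problems into a quantum annealer. \emph{Algorithms} 12(4), 77.

\bibitem[Yang(2026)]{yang2026}
Yang, Z. (2026). Hardware rescaling sets the gap cost of one-hot penalties in
quantum annealing. arXiv:2612.33563.

\bibitem[Young et~al.(2013)]{young2013}
Young, K.C., Blume-Kohout, R., Lidar, D.A. (2013). Adiabatic quantum
optimization with the wrong Hamiltonian. \emph{Phys. Rev. A} 88, 062314.

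\end{thebibliography}

\end{document}
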